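\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
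\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\hotimes}{\mathbin{\hat{\otimes}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\det}{\operatorname{det}}
\allowdisplaybreaks

\title{Holographic operators for tensor products\\
on arbitrary bounded symmetric domains\\ and real beta integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the intertwining operators (holographic operators) from a space of vector-valued holomorphic functions on an irreducible bounded symmetric domain to a tensor product of two such spaces. On domains of tube type, Nakahama constructed some of them as integrals over totally real submanifolds. We prove that every holographic operator, on every domain and for all complex parameters, is a scalar integral of this kind followed by a differential operator of finite order. For tube type, we determine exactly when Nakahama's integral converges and when its image is holomorphic, and we recover the kernel from the operator. This rests on a factorization of an operator-valued beta integral into three gamma factors. We also show that on every domain other than the disc, integrals without derivatives do not give all holographic operators, even for holomorphic discrete series.
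\end{abstract}

\section{Introduction}

The aim of this paper is to express all holographic operators for tensor products by integrals over totally real submanifolds, with no assumption on the domain, the representations or the parameters.

We begin with the unit disc $D$. For $\lambda\in\BC$, let $\cO_\lambda(D)$ be the space of holomorphic functions on $D$, on which $g^{-1}\in\widetilde{SU}(1,1)$ acts by $f\mapsto (g')^{\lambda/2}\,f\circ g$. For $l\in\BZ_{\ge0}$, the $l$-th Rankin--Cohen bracket is an intertwining operator $\cO_\lambda(D)\hotimes\cO_\mu(D)\to\cO_{\lambda+\mu+2l}(D)$. An intertwining operator in the other direction is called \emph{holographic}.

\begin{theorem}[Kobayashi--Pevzner \cite{KP3}]\label{thm_KP}
If $\Re\lambda,\Re\mu>-l$, then
\[ f\longmapsto (x-y)^{1-\lambda-\mu-l}\int_y^x (w-y)^{\lambda+l-1}(x-w)^{\mu+l-1}f(w)\,dw \]
is an intertwining operator $\cO_{\lambda+\mu+2l}(D)\to\cO_\lambda(D)\hotimes\cO_\mu(D)$.
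\end{theorem}

Now let $D=G/K\subset\fp^+$ be an irreducible bounded symmetric domain of rank $r$ and dimension $n$, and let $\sigma,\tau,\rho$ be irreducible finite-dimensional representations of $\widetilde K$. We write $\Hol(\rho;\sigma,\tau)$ for the space of holographic operators, that is, of continuous $\widetilde G$-intertwining operators
\[ \cO(D,V_\rho)\longrightarrow\cO(D\times D,V_\sigma\otimes V_\tau), \]
and we put $\cE^+:=(\cP(\fp^+)\otimes\Hom(V_\rho,V_\sigma\otimes V_\tau))^{\widetilde K}$. If $D$ is of tube type, then $\fp^+$ is a Jordan algebra, and $\cE^+$ lies in
\[ \cE:=\bigl(\cP(\fp^+)[\det^{-1}]\otimes\Hom(V_\rho,V_\sigma\otimes V_\tau)\bigr)^{\widetilde K}. \]
For $\rK\in\cE$, Nakahama \cite{N} introduced the integral
\begin{gather}
(\cF_\rK f)(x,y):=\int_{C(x,y)}T_\rK(x,y,w)f(w)\biggl(\frac{\det(x-y)}{\det(w-y)\det(x-w)}\biggr)^{\frac nr}dw,\label{eq_N}\\
T_\rK:=\bigl(\sigma(P(x-y)P(w-y)^{-1})\otimes\tau(P(x-y)P(x-w)^{-1})\bigr)\rK\bigl(((w-y)^{-1}+(x-w)^{-1})^{-1}\bigr).\notag
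\end{gather}
Here $P$ is the quadratic representation, and $C(x,y)\subset D$ is a totally real submanifold defined for $(x,y)$ in $(D\times D)^\times=\{\det(x-y)\neq0\}$. The numbers $\lambda_j,\mu_j$ below describe the lowest weights of $\sigma,\tau$ (see Section \ref{subsec_rep}).

\begin{theorem}[{Nakahama \cite[Theorems 4.1, 4.2]{N}}]\label{thm_N}
Let $D$ be of tube type. Suppose that $\det^{-m}\rK$ is a polynomial, where $m\in\BZ$ and $\Re\lambda_r+m,\ \Re\mu_r+m>\frac nr-1$. Then $\cF_\rK$ is an intertwining operator into $\cO((D\times D)^\times,V_\sigma\otimes V_\tau)$. It belongs to $\Hol(\rho;\sigma,\tau)$ if $2m\ge\lambda_1+\mu_1-\lambda_r-\mu_r$, and also if $m\ge0$, $\cE=\cE^+$ and $\cO(D,V_\rho)$ is irreducible.
\end{theorem}

This theorem does not treat domains of non-tube type or small parameters. Moreover, both of its sufficient conditions imply $\cE=\cE^+$ (Remark \ref{rem_compare}), which can fail for vector-valued holomorphic discrete series however large the parameters are. We prove the following.

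\begin{enumerate}
\item For every $D$ and all $\sigma,\tau,\rho$, each holographic operator equals $\cD\circ\cB^{a,b}$. Here $\cB^{a,b}$ is a convergent scalar beta integral over $C(x,y)$, and $\cD$ is a differential operator of finite order with polynomial coefficients, given by a finite formula (Theorem \ref{main1}). There are always at least $\dim\cE^+$ independent holographic operators (Theorem \ref{main2}).
\item For tube type, we find the exact range of convergence of (\ref{eq_N}) and continue it meromorphically. On constant functions it is given by an endomorphism $\bB=\Gamma_\tau\circ R_\rho\circ\Gamma_\sigma$ of $\cE$, a noncommutative form of Euler's $\Gamma(b)\Gamma(a+b)^{-1}\Gamma(a)$. In the whole range of convergence, $\cF_\rK$ is a holographic operator if and only if $\bB\rK$ is a polynomial. If $\cO(D,V_\rho)$ is irreducible, then every holographic operator is obtained by inverting $\bB$ (Theorem \ref{main3}).
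\item If $\sigma,\tau$ are one-dimensional, then a formula without derivatives holds on every domain (Theorem \ref{main4}).
\item In general the derivatives in the first result cannot be omitted, even for holomorphic discrete series, unless $D$ is the disc (Theorem \ref{main5}).
\end{enumerate}
We do not determine the exact dimension of $\Hol(\rho;\sigma,\tau)$ when $\cO(D,V_\rho)$ is reducible.

Generalized Rankin--Cohen brackets were constructed in, e.g., \cite{Cl,PZ}. By the localness theorem of Kobayashi--Pevzner \cite{KP1}, all intertwining operators in that direction are differential operators. Theorem \ref{main1} is a counterpart for holographic operators, with $\overline{C(x,y)}$ in place of a point. Besides \cite{KP3,N}, holographic operators were studied by Labriet \cite{La} for the disc. Nakahama \cite{N1} wrote them, for general holomorphic discrete series, as integrals over all of $D$ and as differential operators of infinite order.

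Several of our tools come from earlier work. The contour for tube type and the kernel $T_\rK$ are due to \cite{N}. For conformal groups, integrals over causal diamonds are known in physics as OPE blocks \cite{CLMMS,dBHHM}. The reduction of vector-valued objects to scalar ones through a finite-dimensional representation is the translation principle \cite{Z}; spinning conformal blocks are obtained from scalar ones by differentiation in \cite{CPPR,KKS}. The factor $R_\rho$ is the density of the vector-valued Riesz distribution of \cite{Cl0,HN}. Scalar beta distributions on symmetric cones were continued analytically by R\"osler--Voit \cite{RV}, and the last step of Section \ref{sec_sharp} follows an idea of Sokal \cite{So}.

Section \ref{sec_prelim} collects standard facts. Section \ref{sec_contour} defines $C(x,y)$ and $\cB^{a,b}$ on any domain. The four results above are proved in Sections \ref{sec_main}, \ref{sec_tube}, \ref{sec_scalar} and \ref{sec_sharp} respectively.

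\section{Preliminaries}\label{sec_prelim}

References for this section are \cite{FK0,FK,L}. Our notation is close to that of \cite{N}.

\subsection{Jordan triple systems}

Let $\fg^\BC=\fp^+\oplus\fk^\BC\oplus\fp^-$, let $G^\BC$ be simply connected, and let a tilde denote the universal covering group. The invariant pairing $(\cdot|\cdot)$ of $\fp^+$ and $\fp^-$ is normalized by $(e|\overline e)=1$ for primitive tripotents $e$. We put $D(x,v):=[x,v]$, so that $D(x,v)u=D(u,v)x$ for $x,u\in\fp^+$, $v\in\fp^-$. Define $g.x\in\fp^+$ and $\kappa(g,x)\in K^\BC$ by $g\exp x\in\exp(g.x)\kappa(g,x)\exp\fp^-$. The quasi-inverse and the Bergman operator are
\[ x^v:=\exp(-v).x,\qquad B(x,v):=\kappa(\exp(-v),x)^{-1}\in K^\BC, \]
and $v^x\in\fp^-$ is defined symmetrically. These maps are regular where the generic norm $h(x,v)$ does not vanish. They satisfy
\begin{equation}\label{eq_add}
B(x,v)B(x^v,-v)=1,\qquad h(x+u,v)=h(x,v)h(u,v^x).
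\end{equation}
Let $\chi$ be the character of $K^\BC$ with $\chi\circ B=h$, and put $j:=\chi\circ\kappa$. We lift $\kappa$ to $\widetilde G\times D\to\widetilde K^\BC$, and $B$ likewise, so that complex powers of $j$ and $h$ are defined. Then
\begin{equation}\label{eq_hcov}
h(g.x,\overline{g.u})=j(g,x)h(x,\overline u)\overline{j(g,u)}\qquad(g\in\widetilde G,\ x,u\in D).
\end{equation}

Let $d$ be the dimension of the off-diagonal Peirce spaces, and put
\[ \omega:=\tfrac d2(r-1),\qquad n_k:=k+\tfrac d2k(k-1). \]
A tripotent $e$ of rank $k\ge1$ gives the Peirce decomposition $\fp^\pm=\fp_2^\pm(e)\oplus\fp_1^\pm(e)\oplus\fp_0^\pm(e)$. The space $\fp_2^+(e)$ is the complexification of a simple Euclidean Jordan algebra with unit $e$, rank $k$ and dimension $n_k$. We denote its cone by $\Omega_e$ and its determinant by $\det_e$. For $k=r$ we have $\fp_0^+(e)=0$, and $D$ is of tube type if and only if also $\fp_1^+(e)=0$. In that case $\omega=\frac nr-1$. Each $z\in\fp^+\setminus\{0\}$ lies in $\Omega_e$ for a unique tripotent $e=e_z$, whose rank is the rank of $z$.

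\subsection{Polynomials}

The space $\cP=\cP(\fp^+)$ is the direct sum of irreducible $K$-modules $\cP_\bm=\cP_\bm(\fp^+)$, indexed by the partitions $\bm=(m_1,\dots,m_r)$. For a tripotent $e$ of rank $k$, restriction maps $\cP_\bm$ onto $\cP_\bm(\fp_2^+(e))$ if $m_{k+1}=0$, and to zero otherwise (with $m_{r+1}:=0$). Put
\[ \Gamma_k(\bm):=(2\pi)^{dk(k-1)/4}\prod_{i=1}^k\Gamma\bigl(m_i-\tfrac d2(i-1)\bigr),\qquad (a)_\bm:=\prod_{i=1}^r\bigl(a-\tfrac d2(i-1)\bigr)_{m_i}. \]
We identify $a\in\BC$ with $(a,\dots,a)$. Note that $(a)_\bm\ne0$ if $\Re a>\omega$. Let $\tilde\Phi_\bm(x,v)$ be the component of $e^{(x|v)}$ in $\cP_\bm(\fp^+)\otimes\cP_\bm(\fp^-)$. The Faraut--Kor\'anyi formula \cite{FK0} states that
\begin{equation}\label{eq_FK}
h(x,v)^{-a}=\sum_\bm(a)_\bm\tilde\Phi_\bm(x,v)
\end{equation}
locally uniformly for $x,\overline v\in D$. Hence, if $\Re a>\omega$, the Taylor coefficients of $h(\cdot,v)^{-a}$ in $v$ span $\cP$. We also have
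\begin{equation}\label{eq_diff}
q(\partial_x)h(x,v)^{-a}=(a)_\bm\, q(v^x)h(x,v)^{-a}\qquad(q\in\cP_\bm(\fp^-)).
\end{equation}
This follows from (\ref{eq_FK}) at $x=0$, and then from (\ref{eq_add}) in general.

\subsection{Representations on holomorphic functions}\label{subsec_rep}

The group $\widetilde G$ acts on $\cO(D,V_\rho)$ by $(\hat\rho(g^{-1})f)(x)=\rho(\kappa(g,x))^{-1}f(g.x)$. The polynomials form a dense $\fg^\BC$-submodule. On it $\fp^+$ acts by infinitesimal translations, and
\begin{equation}\label{eq_exp}
(e^{d\hat\rho(v)}f)(x)=\rho(B(x,v))f(x^v)
\end{equation}
as a power series in $v\in\fp^-$. Let
\[ \Pi\colon S(\fp^-)\otimes V_\rho\longrightarrow\cP\otimes V_\rho,\qquad q\otimes u\longmapsto d\hat\rho(q)u=q(\partial_v)\rho(B(\cdot,v))u\big|_{v=0} \]
be the natural homomorphism from the generalized Verma module. It preserves degrees. Every non-zero submodule of $\cP\otimes V_\rho$ contains the constants, so the image of $\Pi$ is irreducible. Thus $\cO(D,V_\rho)$ is irreducible if and only if $\Pi$ is bijective. By \cite[Theorem 9.12]{H}, this holds if
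\begin{equation}\label{eq_irr}
\langle\Lambda+\varrho,\gamma^\vee\rangle\notin\BZ_{>0}\quad\text{for all roots $\gamma$ of $\fp^+$},
\end{equation}
where $\Lambda$ is the highest weight of $\rho$ and $\varrho$ is half the sum of the positive roots of $\fg^\BC$.

Let $\gamma_1>\dots>\gamma_r$ be the strongly orthogonal roots starting from the highest root. Their coroots are $h_i=D(e_i,\overline{e_i})$ for a frame $e_1,\dots,e_r$. We denote by $-\lambda_i$, $-\mu_i$, $-\nu_i$ the values at $h_i$ of the lowest weights of $\sigma,\tau,\rho$. If $a\in\lambda_1+\BZ$, then $\sigma\otimes\chi^a$ is a rational representation of $K^\BC$. If $c\in\nu_1+\BZ_{\ge0}$, then the highest weight of $\rho\otimes\chi^c$ takes the value $c-\nu_1$ on the simple noncompact coroot, so it is dominant integral for $\fg^\BC$. The constants then generate a finite-dimensional module, and (\ref{eq_exp}) shows that
\begin{equation}\label{eq_poly}
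(\rho\otimes\chi^c)(B(w,v))\ \text{ is a polynomial in }(w,v).
\end{equation}

For $s\in\BC$, a superscript $s$ will mean that $(\sigma,\tau,\rho)$ is replaced by
\[ (\sigma\otimes\chi^{-s},\ \tau\otimes\chi^{-s},\ \rho\otimes\chi^{-2s}). \]
This does not change $\cE^+$ or $\cE$, and (\ref{eq_irr}) then holds for all $s$ outside a closed discrete set.

\section{Contours of integration and the scalar beta operator}\label{sec_contour}

For $x,y\in D$ we define a contour $C(x,y)$, a positive measure $d_{x,y}w$ on it, two functions $\delta_1,\delta_2$ with fixed logarithms, and a $\fp^+$-valued function $\eta$.

First let $(x,y)=(z,0)$, where $z$ has rank $k\ge1$, and put $e=e_z$. Using the Jordan algebra $\fp_2^+(e)$ and the Euclidean measure $dw$ on its real form, we set
\begin{gather*}
C(z,0):=\Omega_e\cap(z-\Omega_e),\qquad d_{z,0}w:=\biggl(\frac{\det_e z}{\det_e w\,\det_e(z-w)}\biggr)^{n_k/k}dw,\\
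\delta_1:=\frac{\det_ew}{\det_ez}>0,\qquad\delta_2:=\frac{\det_e(z-w)}{\det_ez}>0,\qquad\eta:=(w^{-1}+(z-w)^{-1})^{-1}.
\end{gather*}
For $z=0$ we take the point $0$ with mass one, $\delta_1=\delta_2=1$, $\eta=0$, $k=0$ and $\Gamma_0=1$. The spectral norm of $w\in C(z,0)$ is at most that of $z$. We extend these data to all pairs by requiring that $g\in\widetilde G$ carry $C(x,y)$ with its measure to $C(g.x,g.y)$ with its measure, and that
\begin{equation}\label{eq_rules}
\begin{gathered}
\delta_1(g.x,g.y,g.w)=\frac{j(g,w)}{j(g,x)}\delta_1(x,y,w),\qquad
\delta_2(g.x,g.y,g.w)=\frac{j(g,w)}{j(g,y)}\delta_2(x,y,w),\\
\eta(g.x,g.y,g.w)=\kappa(g,w)\eta(x,y,w).
\end{gathered}
\end{equation}
This is consistent, because these rules hold for $y=0$ and $g\in\widetilde K$. Since $K^\BC$ and $z\mapsto z^v$ preserve the rank, the integer $k$ attached to $(x,y)$ is the rank of $x-y$. Thus $C(x,y)$ is totally real of dimension $n_k$. Let $(D\times D)^\times$ be the dense open set where $k=r$.

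If $D$ is of tube type and $k=r$, then $C(x,y)$ is the contour of \cite{N}, the measure $d_{x,y}w$ is the one in (\ref{eq_N}), and
\[ \delta_1=\frac{\det(w-y)}{\det(x-y)},\qquad\delta_2=\frac{\det(x-w)}{\det(x-y)},\qquad\eta=((w-y)^{-1}+(x-w)^{-1})^{-1}. \]
Indeed, these expressions obey the same rules by \cite[Lemmas 3.1, 3.2]{N}. This also fixes the branches in (\ref{eq_N}).

For $\Re a,\Re b>\omega$ and $f\in\cO(D)$, define
\[ (\cB^{a,b}f)(x,y):=\frac{\Gamma_k(a+b)}{\Gamma_k(a)\Gamma_k(b)}\int_{C(x,y)}f(w)\,\delta_1^a\delta_2^b\,d_{x,y}w. \]

\begin{proposition}\label{prop_beta}
The integral converges absolutely, $\cB^{a,b}\in\Hol(\chi^{-a-b};\chi^{-a},\chi^{-b})$ depends holomorphically on $(a,b)$, and
\begin{equation}\label{eq_gen}
\cB^{a,b}\bigl(h(\cdot,v)^{-a-b}\bigr)(x,y)=h(x,v)^{-a}h(y,v)^{-b}\qquad(\overline v\in D).
\end{equation}
\end{proposition}

\begin{proof}
By the beta integral on $\Omega_e$ \cite[Theorem VII.1.7]{FK}, the total variation of $\delta_1^a\delta_2^b\,d_{z,0}w$ is $\Gamma_k(\Re a)\Gamma_k(\Re b)/\Gamma_k(\Re(a+b))$, which depends on $z$ only through $k$. We can choose $g\in\widetilde G$ with $g.0=y$ continuously in $y$. Hence for each compact $Y\subset D\times D$ there are a compact $Y'\subset D$ and a constant $C$ with
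\begin{equation}\label{eq_bound}
\sup_Y|\cB^{a,b}f|\le C\sup_{Y'}|f|,
\end{equation}
locally uniformly in $(a,b)$. The intertwining property is immediate from (\ref{eq_rules}).

The same beta integral, applied to the generalized power functions and their translates under the group of $\Omega_e$, gives
\begin{equation}\label{eq_moment}
(\cB^{a,b}p)(z,0)=\frac{(a)_\bm}{(a+b)_\bm}\,p(z)\qquad(p\in\cP_\bm),
\end{equation}
since the restriction of $p$ to $\fp_2^+(e_z)$ is zero or of type $\bm$. With (\ref{eq_FK}) this proves (\ref{eq_gen}) for $y=0$. The general case follows from (\ref{eq_hcov}) and (\ref{eq_rules}). Finally, the functions $h(\cdot,v)^{-a-b}$ span a dense subspace of $\cO(D)$, and their images are holomorphic. By (\ref{eq_bound}), every $\cB^{a,b}f$ is holomorphic on $D\times D$.
\end{proof}

\section{Integral expression of all holographic operators}\label{sec_main}

\subsection{Main theorems}

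Let $D,\sigma,\tau,\rho$ be arbitrary. Choose $a,b\in\BC$ such that
\[ \Re a,\Re b>\omega,\qquad a\in\lambda_1+\BZ,\qquad c:=a+b\in\nu_1+\BZ_{\ge0}. \]
This is always possible. By (\ref{eq_poly}),
\[ p_v(w):=(\rho\otimes\chi^c)(B(w,-v)) \]
is an $\End(V_\rho)$-valued polynomial in $(w,v)$. So the functions $p_v(\cdot)u$ $(v\in\fp^-,\ u\in V_\rho)$ span a finite-dimensional space $W\subset\cP\otimes V_\rho$, which contains $V_\rho$.

Let $\cF$ be a linear map from $W$ to $\cP(\fp^+\oplus\fp^+)\otimes V_\sigma\otimes V_\tau$. We attach a differential operator to it. The $\Hom(V_\rho,V_\sigma\otimes V_\tau)$-valued function
\begin{equation}\label{eq_Theta}
\Theta(z,v):=\bigl((\sigma\otimes\chi^a)(B(z,v))\otimes1\bigr)(\cF p_v)(z^v,0)
\end{equation}
is rational, and regular where $h(z,v)\neq0$. Choose $N\in\BZ_{\ge0}$ such that $h^N\Theta$ is a polynomial, and put
\[ \Xi(z,\xi,\zeta):=h(-z,\xi)^Nh(z,\zeta)^N\Theta(z,\zeta). \]
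Let $\Xi_{\bm,\bn}$ be its component in $\cP_\bm(\fp^-)\otimes\cP_\bn(\fp^-)$ with respect to $(\xi,\zeta)$. We define the finite sum
\begin{equation}\label{eq_D}
\cD:=\sum_{\bm,\bn}\frac{\Xi_{\bm,\bn}(x-y,\partial_x,\partial_y)}{(a)_\bm(b)_\bn},
\end{equation}
where the coefficients stand to the left of the derivatives.

\begin{theorem}\label{main1}
Let $D$ be any irreducible bounded symmetric domain, and let $\sigma,\tau,\rho$ be any irreducible finite-dimensional representations of $\widetilde K$.
\begin{enumerate}
\item Every $\cF\in\Hol(\rho;\sigma,\tau)$ is given by
\[ \cF=\cD\circ\cB^{a,b}, \]
where $\cB^{a,b}$ acts componentwise and $\cD$ is attached to $\cF|_W$ by (\ref{eq_D}).
\item Every $\fg^\BC$-homomorphism $\cP\otimes V_\rho\to\cP(\fp^+\oplus\fp^+)\otimes V_\sigma\otimes V_\tau$ extends by the same formula to a holographic operator.
\item For $\cF\in\Hol(\rho;\sigma,\tau)$ and $(x,y)\in(D\times D)^\times$, there is a matrix differential operator $\cD_{x,y}$ in $w$, with polynomial coefficients and of order at most that of $\cD$, such that
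\[ (\cF f)(x,y)=\int_{C(x,y)}(\cD_{x,y}f)(w)\,\delta_1^a\delta_2^b\,d_{x,y}w\qquad(f\in\cO(D,V_\rho)). \]
\end{enumerate}
\end{theorem}

The next theorem shows that these operators exist whenever $\cE^+\neq0$. Its first part is standard on the level of polynomials.

\begin{theorem}\label{main2}
\begin{enumerate}
\item Suppose that $\cO(D,V_\rho)$ is irreducible. For each $\rL\in\cE^+$ there is a unique holographic operator $\tilde\cF_\rL$ with $(\tilde\cF_\rL u)(x,y)=\rL(x-y)u$ for $u\in V_\rho$, and all holographic operators are of this form.
\item For all $\sigma,\tau,\rho$ we have $\dim\cE^+\le\dim\Hol(\rho;\sigma,\tau)<\infty$.
\end{enumerate}
\end{theorem}

In the situation of (1) we have
\begin{equation}\label{eq_FL}
\tilde\cF_\rL\bigl(\Pi(q\otimes u)\bigr)=d(\hat\sigma\otimes\hat\tau)(q)\,\rL(x-y)u.
\end{equation}
So $\cD$ is computed from $\rL$ by inverting $\Pi$ in finitely many degrees. For holomorphic discrete series, $\tilde\cF_\rL$ is the integral over $D$ of \cite[Corollary 3.5]{N1}.

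\begin{example}
Let $\sigma,\tau,\rho$ be trivial. Then $\dim\cE^+=1$, while both $f\mapsto f(x)$ and $f\mapsto f(y)$ are holographic operators. On the disc take $a=b=1$, so that $\cB^{1,1}f=(x-y)^{-1}\int_y^xf(w)\,dw$. Then $\Theta=(1-zv)^{-1}$ and $\Theta=1-zv$ respectively. With the least possible $N$ we obtain $\cD=1+(x-y)\partial_x$ and $\cD=1-(x-y)\partial_y$.
\end{example}

\subsection{Proof of the factorization}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\cF$ be a $\fg^\BC$-homomorphism as in (2). We apply it coefficientwise to power series in $v$. Let $I$ be the identity of $V_\rho$. By (\ref{eq_exp}) and (\ref{eq_add}),
\[ (e^{d\hat\rho(v)}p_v)(w)=\rho(B(w,v))\,(\rho\otimes\chi^c)(B(w^v,-v))=h(w,v)^{-c}I. \]
Since $\cF$ commutes with $\fp^-$, it follows that
\[ \cF\bigl(h(\cdot,v)^{-c}I\bigr)(z,0)=\bigl(\sigma(B(z,v))\otimes1\bigr)(\cF p_v)(z^v,0)=h(z,v)^{-a}\Theta(z,v). \]
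Since $\cF$ commutes with $\fp^+$, it commutes with translations. We have $h(w+y,v)=h(y,v)h(w,v^y)$, and $v^y$ is a power series in $v$ without constant term. Therefore
\begin{align}
\cF\bigl(h(\cdot,v)^{-c}I\bigr)(x,y)&=h(y,v)^{-c}h(x-y,v^y)^{-a}\,\Theta(x-y,v^y)\notag\\
&=h(x,v)^{-a}h(y,v)^{-b}\,\Theta(x-y,v^y).\label{eq_Fgen}
\end{align}
On the other hand, (\ref{eq_gen}) and (\ref{eq_diff}) give
\[ \cD\cB^{a,b}\bigl(h(\cdot,v)^{-c}I\bigr)(x,y)=h(x,v)^{-a}h(y,v)^{-b}\,\Xi(x-y,v^x,v^y). \]
This equals (\ref{eq_Fgen}), because $h(y-x,v^x)h(x-y,v^y)=1$ by (\ref{eq_add}). The Taylor coefficients of $h(\cdot,v)^{-c}$ span $\cP$, so $\cF=\cD\circ\cB^{a,b}$ on $\cP\otimes V_\rho$.

By Proposition \ref{prop_beta}, $\cD\circ\cB^{a,b}$ is continuous from $\cO(D,V_\rho)$ to $\cO(D\times D,V_\sigma\otimes V_\tau)$. It commutes with $\fg^\BC$ by density, and hence with the connected group $\widetilde G$. This proves (2). A holographic operator maps polynomials to polynomials, since the homogeneous polynomials are the eigenvectors of the center of $\fk$. So (1) follows by continuity.

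For (3), note that $\fk^\BC.(x-y)=\fp^+$ when $x-y$ has rank $r$. Hence the vector fields of the diagonal action of $\fk^\BC\oplus\fp^+$ span the holomorphic tangent space at $(x,y)$. By induction on the order, each partial derivative at this point has the form $\varphi\mapsto(U\varphi)(x,y)$. Here $U\in\cU(\fg^\BC)$ has at most the same order, and acts by the representation attached to $(\chi^{-a},\chi^{-b})$. Apply this to the entries of $\cD$, and use that $\cB^{a,b}$ intertwines the actions of $U$.
\end{proof}

\subsection{Proof of existence}

\begin{proof}[Proof of Theorem \ref{main2}]
(1) The polynomials killed by $\fp^+$ are the polynomials in $x-y$. So $\cE^+$ parametrizes the homomorphisms from the generalized Verma module. As $\Pi$ is bijective, the claim follows from Theorem \ref{main1}\,(2).

(2) A homomorphism shifts degrees by a number which is determined by the center of $\fk$ and does not depend on $s$. So the restrictions to $W$ of holographic operators lie, for all $s$, in one finite-dimensional space $Z$ of linear maps. By Theorem \ref{main1}\,(1), the dimension of $\Hol(\rho;\sigma,\tau)$ is finite.

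For small $s\ne0$, part (1) gives operators $\tilde\cF^s_\rL$. In each degree $\Pi^s$ is a matrix of polynomials in $s$, so $\tilde\cF_\rL^s|_W$ is rational in $s$ by (\ref{eq_FL}). These restrictions form a subspace $Z_s\subset Z$ of dimension $\dim\cE^+$, because $V_\rho\subset W$. A rational curve in a Grassmannian extends over $s=0$. Hence $Z_s$ has a basis $(\phi_i(s))$ which is holomorphic and linearly independent at $s=0$.

Apply Theorem \ref{main1} with $(a+s,b+s)$. Then $p_v$, $W$ and the rational representation in (\ref{eq_Theta}) do not depend on $s$, and one $N$ serves for all elements of $Z$. So the holographic operator with restriction $\phi_i(s)$ is $\cD_i(s)\circ\cB^{a+s,b+s}$, where $\cD_i(s)$ has bounded order and coefficients holomorphic at $s=0$. Its limit as $s\to0$ is a holographic operator with restriction $\phi_i(0)$. These limits are linearly independent.
\end{proof}

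\section{Operator-valued beta integrals for domains of tube type}\label{sec_tube}

\subsection{Statement of the result}

In this section $D$ is of tube type, $e=e_1+\dots+e_r$, $\Omega=\Omega_e$, and we identify $\fp^-$ with $\fp^+$ by the trace form. Let $\fl$ be the Lie algebra of the group of $\Omega$. It is a real form of $\fk^\BC$, and we let $L\subset\widetilde K^\BC$ be its analytic subgroup. The map $P(z)=B(e-z,e)\in K^\BC$ is regular where $\det z\ne0$. On $\Omega$ we lift it to $L$, so that $P(lz)=lP(z)\,{}^tl$ for $l\in L$. An element $\rK\in\cE$ satisfies $\rK(lz)=(\sigma\otimes\tau)(l)\rK(z)\rho(l)^{-1}$ and is determined by $\rK(e)$. In particular $\dim\cE<\infty$.

For $\bm\in\BC^r$ with $m_i-m_{i+1}\in\BZ_{\ge0}$ $(i<r)$, put $\cP_\bm:=\det^{m_r}\cP_{\bm-m_r}$. Let $\cA$ be the direct sum of these spaces of functions on $\Omega$. The substitution $z\mapsto z^{-1}$ maps $\cP_\bm$ to $\cP_{-\bm^\vee}$, where $\bm^\vee=(m_r,\dots,m_1)$. Let $\bG$ act on $\cP_\bm$ by the scalar $\Gamma_r(\bm)$. This scalar may be infinite, but $\bG^{-1}$ is defined on all of $\cA$. For $\varphi\in\cP_\bm$ and $d^*z:=\det(z)^{-n/r}dz$, we have by \cite[Section VII.1, Lemma XI.2.3]{FK}
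\begin{gather}
\int_\Omega e^{-(z|\xi)}\varphi(z)\,d^*z=(\bG\varphi)(\xi^{-1})\qquad(\Re m_r>\omega,\ \xi\in\Omega),\label{eq_Lap}\\
\det(\partial)\varphi=\prod_{i=1}^r\bigl(m_i+\tfrac d2(r-i)\bigr)\,\det^{-1}\varphi.\label{eq_Cay}
\end{gather}

For $\rK\in\cE$, consider the following matrices with entries in $\cA$:
\[ \rK_\sigma(z):=(\sigma(P(z))^{-1}\otimes1)\rK(z),\qquad\rK_\tau(z):=(1\otimes\tau(P(z))^{-1})\rK(z). \]
If $\rK\ne0$, define $\alpha=\alpha(\rK)\in\lambda_1+\BZ$ and $\beta=\beta(\rK)\in\mu_1+\BZ$ by requiring that $\det^{-\alpha}\rK_\sigma$ and $\det^{-\beta}\rK_\tau$ be polynomials not divisible by $\det$. Thus $\alpha$ is the least $m_r$ among the components of $\rK_\sigma$.

The equivariance of $\rK$ is equivalent to $\rK_\sigma(lz)=(\sigma({}^tl)^{-1}\otimes\tau(l))\rK_\sigma(z)\rho(l)^{-1}$, and this property passes to each $\cP_\bm$-component. The same is true for $\rK_\tau$. So we can define diagonalizable endomorphisms $\Gamma_\sigma,\Gamma_\tau$ of $\cE$ by
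\[ (\Gamma_\sigma\rK)_\sigma:=\bG\rK_\sigma,\qquad(\Gamma_\tau\rK)_\tau:=\bG\rK_\tau. \]
More precisely, $\Gamma_\sigma^s$ and $\Gamma_\tau^s$ are meromorphic in $s$, and their inverses are entire. Next put
\[ \psi_\rho:=\bG^{-1}\bigl[\rho(P(\cdot))^{-1}\bigr],\qquad R_\rho(z):=\rho(P(z))\psi_\rho(z). \]
The entries of $R_\rho$ lie in $\cP[\det^{-1}]$, and the same argument gives $R_\rho(lz)=\rho(l)R_\rho(z)\rho(l)^{-1}$. We also write $R_\rho$ for the endomorphism $\rK\mapsto\rK R_\rho$ of $\cE$. It is entire in $s$. Define
\[ \bB^s:=\Gamma_\tau^s\circ R_\rho^s\circ\Gamma_\sigma^s\in\End(\cE). \]
We write $\bB\rK$ for the value of $\bB^s\rK$ at $s=0$, whenever it is regular there.

\begin{theorem}\label{main3}
Let $D$ be of tube type and $0\ne\rK\in\cE$.
\begin{enumerate}
\item The integral (\ref{eq_N}) converges absolutely for all $f$ if and only if $\Re\alpha,\Re\beta>\frac nr-1$. In this case $\cO(D,V_\rho)$ is irreducible.
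\item The family $\cF_\rK^s/(\Gamma_r(\alpha+s)\Gamma_r(\beta+s))$ extends to an entire family of continuous intertwining operators into $\cO((D\times D)^\times,V_\sigma\otimes V_\tau)$.
\item For $u\in V_\rho$ we have $(\cF_\rK^su)(x,y)=(\bB^s\rK)(x-y)u$.
\item Suppose that (\ref{eq_N}) converges, or more generally that $\cF^s_\rK$ is regular at $s=0$ and $\cO(D,V_\rho)$ is irreducible. Then the image of $\cF_\rK$ is holomorphic on $D\times D$ if and only if $\bB\rK\in\cE^+$. In this case $\cF_\rK=\tilde\cF_{\bB\rK}$.
\item If $\cO(D,V_\rho)$ is irreducible, then $(\bB^s)^{-1}$ is regular at $s=0$, and all holographic operators are given by
\[ \tilde\cF_\rL=\cF^s_{(\bB^s)^{-1}\rL}\Big|_{s=0}\qquad(\rL\in\cE^+). \]
\item Suppose that $\Re\lambda_r-\frac12(\mu_1-\mu_r)$ and $\Re\mu_r-\frac12(\lambda_1-\lambda_r)$ exceed $\frac nr-1$. Then for every $\rho$ with $\cE^+\neq0$, the integral (\ref{eq_N}) converges for all $\rK\in\cE$, and $\rK\mapsto\cF_\rK$ is an isomorphism $\bB^{-1}\cE^+\to\Hol(\rho;\sigma,\tau)$.
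\end{enumerate}
\end{theorem}

It was observed in \cite[Remark 4.6]{N} that $\cF_\rK$ and $\tilde\cF_\rK$ need not be proportional. By (4), the transition matrix is $\bB$. The following example shows that the correct kernel need not be a polynomial.

\begin{example}
Let $r\ge2$, $\sigma=\chi^{-\lambda}$, $\tau=\chi^{-\mu}\otimes\fp^-$ and $\rho=\sigma\otimes\tau$, with $\lambda,\mu>\frac nr$. Put $\theta=\frac d2$ and $c=\lambda+\mu$. Then $\cE^+=\BC I$, while $\cE$ also contains $E(z)\colon v\mapsto(z|v)z^{-1}$, and $E^2=rE$. The entries of
\[ P(z)+\theta\,z\otimes z,\qquad P(z)-z\otimes z,\qquad E(z)-\tfrac rnI \]
are of types $(2,0,\dots,0)$, $(1,1,0,\dots,0)$ and $(1,0,\dots,0,-1)$. Hence, up to one non-zero scalar for each of the three operators,
\begin{gather*}
\Gamma_\sigma I=I,\qquad\Gamma_\sigma E=\frac{\lambda E-I}{\lambda-n/r},\qquad R_\rho=cI-\theta E,\\
\Gamma_\tau I=(\mu+1-\theta)I+\theta E,\qquad\Gamma_\tau E=I+\mu E.
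\end{gather*}
Thus $\bB I$ is proportional to $(c(\mu+1-\theta)-\theta)I+\theta\lambda E$, and $\cF_I$ is not a holographic operator. The holographic operator is $\cF_\rK$ with
\[ \rK=\bigl(\mu(c-r\theta)-\theta\bigr)I-\theta\bigl(\lambda-\tfrac nr\bigr)E. \]
\end{example}

\subsection{Proof of convergence and continuation}

The formula for $T_\rK(x,0,w)$ makes sense for all $x\in\Omega$. For $z\in\Omega\cap(e-\Omega)$ we have $\eta(e,0,z)=z(e-z)$, which equals both $P(e-z)\bigl(z(e-z)^{-1}\bigr)$ and $P(z)\bigl((e-z)z^{-1}\bigr)$. Also $\xi^{-1}=P(\xi)^{-1}\xi$. So the equivariance of $\rK$ gives
\begin{gather}
T_\rK(e,0,z)=\rK_\sigma\bigl(z(e-z)^{-1}\bigr)\rho(P(e-z))^{-1}=\rK_\tau\bigl((e-z)z^{-1}\bigr)\rho(P(z))^{-1},\label{eq_T}\\
\rK_\sigma(\xi^{-1})=\rK_\tau(\xi)\rho(P(\xi))\qquad(\xi\in\Omega).\label{eq_swap}
\end{gather}
We will also use the curve $\xi_t:=e+(t-1)e_1=t^{h_1/2}e$ $(t>0)$, for which $P(\xi_t)=t^{h_1}$. The eigenvalues of $-h_1$ on $V_\rho$ range from $\nu_r$ to $\nu_1$, and similarly for $\sigma,\tau$.

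\begin{proof}[Proof of Theorem \ref{main3}\,(1)]
The function $Q:=\delta_1^{-\alpha}\delta_2^{-\beta}T_\rK$ is rational, and its denominator is a product of powers of $\det(x-y)$, $\det(w-y)$ and $\det(x-w)$. The polynomial $\det$ is irreducible. Using the two expressions in (\ref{eq_T}) near $z=0$ and near $z=e$, we see that $Q(e,0,z)$ is a polynomial divisible by neither $\det z$ nor $\det(e-z)$. Translations and $K^\BC$ move $(e,0)$ to any pair with $\det(x-y)\neq0$. Hence
\begin{equation}\label{eq_Q}
T_\rK=\delta_1^\alpha\delta_2^\beta\sum_iQ_i(x,y)q_i(w),
\end{equation}
where the sum is finite, $q_i\in\cP$, and $Q_i$ is regular on $\{\det(x-y)\ne0\}$. So the integral converges if $\Re\alpha,\Re\beta>\omega$.

Conversely, convergence for all constant $f$ at $(\frac12e,0)$ means that $T_\rK(e,0,z)$ is integrable. The boundary of $\Omega\cap(e-\Omega)$ contains a smooth real hypersurface which is Zariski dense in $\{\det z=0\}$. At some point of it we have $Q(e,0,z)\ne0$ and $\det(e-z)\neq0$. So $\det(z)^{\Re\alpha-n/r}$ is integrable near this point, which means $\Re\alpha>\frac nr-1$. The same argument applies to $\beta$.

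It remains to prove irreducibility. Let $U\subset V_\rho$ be the top eigenspace of $h_1$, whose eigenvalue is $-\nu_r$. It is stable under $\fa_\fl\oplus\fn_\fl$ in an Iwasawa decomposition $\fl=\fk_\fl\oplus\fa_\fl\oplus\fn_\fl$, where $\fk_\fl$ is the stabilizer of $e$. Thus $U$ generates $V_\rho$ under $\fk_\fl$. The kernel of $\rK(e)$ is a proper $\fk_\fl$-stable subspace, so $\rK(e)u\ne0$ for some $u\in U$. By (\ref{eq_swap}),
\[ \rK_\sigma(\xi_{1/t})u=t^{-\nu_r}\rK_\tau(\xi_t)u. \]
The left side is $t^{-\alpha}$ times a non-zero polynomial in $t^{-1}$. The right side is $t^{\beta-\nu_r}$ times a polynomial in $t$. Hence $\Re\nu_r\ge\Re(\alpha+\beta)>\frac{2n}r-2$.

Normalize $|\gamma_1|^2=2$, so that every root has squared length $1$ or $2$. Then
\[ \Re(\Lambda+\varrho,\gamma_1)=\tfrac{2n}r-1-\Re\nu_r<1. \]
For any other root $\gamma$ of $\fp^+$, the difference $\gamma_1-\gamma$ is a non-empty sum of compact simple roots. Each of these has inner product at least $\frac12$ with $\Lambda+\varrho$. So $\Re(\Lambda+\varrho,\gamma)<\frac12$ and $\Re\langle\Lambda+\varrho,\gamma^\vee\rangle<1$. Therefore (\ref{eq_irr}) holds.
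\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}\,(2)]
Put $\tilde\cB^{a,b}:=\cB^{a,b}/\Gamma_r(c)$, where $c=a+b$. By (\ref{eq_Q}), in the range of convergence
\[ \frac{\cF^s_\rK f}{\Gamma_r(\alpha+s)\Gamma_r(\beta+s)}=\sum_iQ_i\,\tilde\cB^{\alpha+s,\beta+s}(q_if). \]
For $f\in\cP$, let $f_{y,\bm}$ be the $\cP_\bm$-component of $f(y+\cdot)$. By (\ref{eq_moment}) and translation invariance,
\[ (\tilde\cB^{a,b}f)(x,y)=\sum_\bm\frac{(a)_\bm}{\Gamma_r(c+\bm)}f_{y,\bm}(x-y). \]
So (\ref{eq_Cay}) gives, on polynomials and hence on $\cO(D)$,
\[ \tilde\cB^{a,b}=\det(x-y)^{\frac nr-c}\circ\det(\partial_x)\circ\det(x-y)^{c+1-\frac nr}\circ\tilde\cB^{a,b+1}. \]
The first three factors form a differential operator on $(D\times D)^\times$ which is polynomial in $c$. By (\ref{eq_gen}), the same relation holds with $(a,x)$ and $(b,y)$ exchanged. These two relations continue $\tilde\cB^{a,b}\colon\cO(D)\to\cO((D\times D)^\times)$ holomorphically to all $(a,b)\in\BC^2$.

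By \cite[Lemma 3.1]{N}, $P(g.x-g.y)=\kappa(g,x)P(x-y)\,{}^t\kappa(g,y)=\kappa(g,y)P(x-y)\,{}^t\kappa(g,x)$. Together with (\ref{eq_rules}), this gives
\[ T_\rK(g.x,g.y,g.w)=\bigl(\sigma(\kappa(g,x))\otimes\tau(\kappa(g,y))\bigr)T_\rK(x,y,w)\rho(\kappa(g,w))^{-1}. \]
So $\cF^s_\rK$ intertwines in the range of convergence, and then for all $s$ by continuation.
\end{proof}

\subsection{Proof of the beta formula}

\begin{proof}[Proof of Theorem \ref{main3}\,(3)]
We may assume that $\Re s$ is large, and we drop $s$ from the notation. The function $\cF_\rK u$ is holomorphic on the connected set $(D\times D)^\times$. It is killed by $\fp^+$, so it is locally a function of $x-y$. At $(x,0)$ with $x\in\Omega\cap D$ it equals $J(x)u$, where
\[ J(x):=\int_{\Omega\cap(x-\Omega)}T_\rK(x,0,w)\,d_{x,0}w\qquad(x\in\Omega). \]
The function $J$ has the same $L$-equivariance as the elements of $\cE$. Hence it suffices to prove $J(e)=(\bB\rK)(e)$.

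Substitute $\zeta=z(e-z)^{-1}$. Then $e-z=(e+\zeta)^{-1}$ and $dz=\det(e+\zeta)^{-2n/r}d\zeta$, so $d_{e,0}z=d^*\zeta$. By (\ref{eq_T}),
\[ J(e)=\int_\Omega\rK_\sigma(\zeta)\rho(P(e+\zeta))\,d^*\zeta. \]
By (\ref{eq_Lap}), $\rho(P(y))=\int_\Omega e^{-(y|\xi)}\psi_\rho(\xi)\,d^*\xi$. Put $\rK':=\Gamma_\sigma\rK$. Using (\ref{eq_Lap}), then (\ref{eq_swap}) for $\rK'$, and then (\ref{eq_Lap}) again, we obtain
\begin{align*}
J(e)&=\int_\Omega e^{-\tr\xi}\biggl(\int_\Omega e^{-(\zeta|\xi)}\rK_\sigma(\zeta)\,d^*\zeta\biggr)\psi_\rho(\xi)\,d^*\xi
=\int_\Omega e^{-\tr\xi}\,\rK'_\sigma(\xi^{-1})\psi_\rho(\xi)\,d^*\xi\\
&=\int_\Omega e^{-\tr\xi}\,(\rK'R_\rho)_\tau(\xi)\,d^*\xi=\bigl(\Gamma_\tau(\rK'R_\rho)\bigr)(e)=(\bB\rK)(e).
\end{align*}
To justify Fubini's theorem, we disregard constants and factors $\det^{i}\tr^{k}$ with $i$ and $k\ge0$ independent of $s$. Then $|\rK_\sigma|$ is bounded by $\det^{\Re s}$ and $|\psi_\rho|$ by $\det^{2\Re s}$. By (\ref{eq_Lap}) the inner integral of the absolute value is bounded by $\det(\xi)^{-\Re s}$. So the outer integrand is bounded by $e^{-\tr\xi}\det(\xi)^{\Re s}$, and it is integrable for large $\Re s$.
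\end{proof}

\subsection{Proof of the holomorphy criterion and the inversion}

\begin{lemma}\label{lem_R}
If $\cO(D,V_\rho)$ is irreducible, then $R_\rho(e)$ is invertible.
\end{lemma}

\begin{proof}
For $\varphi\in\cA$ put $\cM\varphi:=\bG^{-1}[z\mapsto\varphi(z^{-1})]$, so that $\psi_\rho=\cM(\rho\circ P)$. For $q\in\cP$ we have
\begin{equation}\label{eq_M}
\cM(q(-\partial)\varphi)=q\,\cM\varphi.
\end{equation}
Indeed, replace $\varphi$ by $\det^{-s}\varphi$. Then both sides are entire in $s$, and for large $\Re s$ the map $\cM$ inverts the Laplace transform (\ref{eq_Lap}).

Suppose that $R_\rho(e)=\psi_\rho(e)$ is singular. By equivariance, $\psi_\rho$ is singular everywhere on $\Omega$. It is a power of $\det$ times a polynomial matrix, so $\psi_\rho q=0$ for some non-zero $q=\sum_iq_i\otimes u_i\in\cP\otimes V_\rho$. By (\ref{eq_M}), the function $\varphi:=\sum_iq_i(-\partial)\rho(P(\cdot))u_i$ satisfies $\cM\varphi=0$. So each non-zero component of $\varphi$ has a type $-\bm^\vee$ with $1/\Gamma_r(\bm)=0$. By (\ref{eq_Cay}), $\det(-\partial)^N$ acts on this component as multiplication by
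\[ \prod_{i=1}^r\bigl(m_i-\tfrac d2(i-1)\bigr)_N\,\det^{-N}, \]
which is zero for large $N$. Replacing $q$ by $\det^Nq$, we may therefore assume $\varphi=0$. For $w\in\Omega$ and small $v$ we have $B(w,v)=P(w)P(w^{-1}-v)$. Hence $\Pi(q)(w)=\rho(P(w))\varphi(w^{-1})=0$, and $\Pi$ is not injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}\,(4)--(6)]
(4) By (3), the condition $\bB\rK\in\cE^+$ is necessary. If it holds, then $\cF_\rK$ and $\tilde\cF_{\bB\rK}$ are continuous intertwining operators into $\cO((D\times D)^\times,V_\sigma\otimes V_\tau)$ which agree on $V_\rho$. By irreducibility they agree on polynomials, and hence everywhere.

(5) The inverses of $\Gamma_\sigma^s$ and $\Gamma_\tau^s$ are entire, and $R_\rho^s$ is invertible at $s=0$ by Lemma \ref{lem_R}. So $(\bB^s)^{-1}$ is regular at $s=0$. By (2) and (3), $\cF^s_{(\bB^s)^{-1}\rL}$ is a meromorphic family of intertwining operators which send $u$ to $\rL(x-y)u$. A polynomial $f$ equals $\Pi^s(q^s)$ with $q^s$ holomorphic at $s=0$. Its image is thus given by the right side of (\ref{eq_FL}), so it is regular at $s=0$ with value $\tilde\cF_\rL f$. The Laurent coefficients of the family are continuous operators, and the claim follows by density.

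(6) The zero set of the polynomial $\det^{-\alpha}\rK_\sigma$ is $K^\BC$-stable and does not contain $\{\det=0\}$. So it does not contain $e-e_1$, whose orbit is dense in $\{\det=0\}$. Hence $\alpha$ is the lowest exponent of $t$ in
\[ \rK_\sigma(\xi_t)=\bigl(\sigma(t^{-h_1/2})\otimes\tau(t^{h_1/2})\bigr)\rK(e)\rho(t^{-h_1/2}), \]
and $2\Re\alpha\ge\Re(\lambda_r-\mu_1+\nu_r)$. If $\cE^+\ne0$, then $V_\rho\subset\cP\otimes V_\sigma\otimes V_\tau$, and so $\Re\nu_r\ge\Re(\lambda_r+\mu_r)$. Thus $\Re\alpha>\frac nr-1$ for all $\rK\neq0$, and likewise for $\beta$. Now apply (1) and (3)--(5).
\end{proof}

\begin{remark}\label{rem_compare}
In the setting of Theorem \ref{thm_N} we have $\Re\alpha\ge\Re\lambda_r+m$, $\Re\beta\ge\Re\mu_r+m$ and $\Re\nu_r\ge\Re(\lambda_r+\mu_r)+2m$. If $2m\ge\lambda_1+\mu_1-\lambda_r-\mu_r$, then $\Re\nu_r\ge\Re(\lambda_1+\mu_1)$. Every element of $\cE$ is then bounded along $\xi_t$ as $t\to0$, so $\cE=\cE^+$ by the argument for (6). Hence Theorem \ref{main3} contains Theorem \ref{thm_N}, and the irreducibility assumed there is automatic.
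\end{remark}

\section{Integrals without derivatives when $\sigma,\tau$ are one-dimensional}\label{sec_scalar}

Let $D$ be arbitrary again. Let $\sigma=\chi^{-\lambda}$, $\tau=\chi^{-\mu}$ and $\rho=\chi^{-\lambda-\mu}\otimes\cP_\bk$ for a partition $\bk$. These are all the $\rho$ with $\cE^+\neq0$, and $\cE^+$ is spanned by $\rK_\bk(z)\colon p\mapsto p(z)$. For tube type and $\Re\lambda,\Re\mu>\omega-k_r$, it is shown in \cite[Theorem 5.1]{N} that $\cF_{\rK_\bk}$ sends the constant function $p\in\cP_\bk$ to $B_r(\lambda,\mu,\bk)\,p(x-y)$, where
\[ B_r(\lambda,\mu,\bk)=\frac{\Gamma_r(\lambda+\bk)\Gamma_r(\mu+\bk)}{\Gamma_r(\lambda+\mu)}\,\frac{\prod_{i<j}\bigl(\lambda+\mu-\frac d2(i+j-1)\bigr)_{k_i+k_j}}{\prod_{i\le j}\bigl(\lambda+\mu-\frac d2(i+j-2)\bigr)_{k_i+k_j}}. \]
We now remove the tube type assumption from this result and from \cite[Corollary 4.3]{N}.

\begin{theorem}\label{main4}
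Let $\Re\lambda,\Re\mu>\frac d2(r-1)-k_r$. Then
\[ (\cF f)(x,y):=\int_{C(x,y)}\rK_\bk(\eta)f(w)\,\delta_1^\lambda\delta_2^\mu\,d_{x,y}w\qquad((x,y)\in(D\times D)^\times) \]
converges absolutely and extends holomorphically to $D\times D$. The map $\cF$ is a holographic operator, and it sends the constant function $p\in\cP_\bk$ to $B_r(\lambda,\mu,\bk)\,p(x-y)$.
\end{theorem}

\begin{proof}
Let $z\in D$ have rank $r$, and put $e=e_z$. On $C(z,0)$ we have $0<\eta<w<e$ and $\det_e\eta=\delta_1\delta_2\det_ez$. The restriction of $p\in\cP_\bk$ to $\fp_2^+(e)$ is divisible by $\det_e^{k_r}$. Hence $|p(\eta)|\le C|p|(\delta_1\delta_2)^{k_r}$, where $C$ is independent of $z$ because $K$ is transitive on maximal tripotents. As in Proposition \ref{prop_beta}, the integral converges, is holomorphic in $(\lambda,\mu)$, and satisfies (\ref{eq_bound}) on $Y\cap(D\times D)^\times$. It intertwines by (\ref{eq_rules}).

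Suppose first that $\Re\lambda,\Re\mu$ are large. The domain $D_e:=D\cap\fp_2^+(e)$ is of tube type, with the same $r$ and $d$. Let $\res f\in\cO(D_e,\cP_\bk(\fp_2^+(e)))$ be obtained by restricting both $f$ and its values. Let $\tilde\cF$ and $\tilde\cF_e$ be the operators attached to $\rK_\bk$ by Theorem \ref{main2} on $D$ and on $D_e$. We claim that
\[ (\tilde\cF f)(z,0)=(\tilde\cF_e\res f)(z,0). \]
By irreducibility it suffices to take $f=\rho(B(\cdot,v))p$ with $v$ small. Then
\[ f(w)(\zeta)=h(w,v)^{-\lambda-\mu}p(B(w,v)^{-1}\zeta),\qquad(\tilde\cF f)(z,0)=h(z,v)^{-\lambda}p(z^v). \]
Let $w,\zeta\in\fp_2^+(e)$. By the Peirce rules, $h(w,v)$, $w^v$ and $B(w,v)\zeta$ depend only on the component of $v$ in $\fp_2^-(e)$, and they agree with the same expressions for $D_e$. This proves the claim.

By definition, $(\cF f)(z,0)$ is the integral (\ref{eq_N}) of $\res f$ on $D_e$. By Theorem \ref{main3} and the formula quoted above, it equals $B_r(\lambda,\mu,\bk)(\tilde\cF_e\res f)(z,0)$. The claim and the intertwining property now give $\cF=B_r(\lambda,\mu,\bk)\tilde\cF$.

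In particular, if $f$ is a polynomial, then $\cF f$ is a polynomial of degree at most $\deg f+|\bk|$. This is a set of linear relations among the values of $\cF f$. By analytic continuation it holds in the whole range of $(\lambda,\mu)$, and so does the formula for constant $f$. For general $f$, take polynomials $f_i\to f$. By (\ref{eq_bound}) and the density of $(D\times D)^\times$, the polynomials $\cF f_i$ converge locally uniformly on $D\times D$. This gives the holomorphic extension and the continuity of $\cF$.
\end{proof}

\section{Necessity of the derivatives}\label{sec_sharp}

On the disc, all holographic operators between holomorphic discrete series are the integrals of Theorem \ref{thm_KP}. We show that no other domain has this property, whatever kernel is used.

\begin{theorem}\label{main5}
Suppose that $D$ is not the disc, and let $e$ be a maximal tripotent. Then there are $\sigma,\tau$ and $\rho=\sigma\otimes\tau$, all belonging to holomorphic discrete series, such that $f\mapsto(\tilde\cF_If)(\frac12e,0)$ is not given by any finite matrix-valued measure on $\overline{C(\frac12e,0)}$.
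\end{theorem}

\begin{proof}[Proof for non-tube type]
Take $\sigma=\chi^{-\lambda}\otimes\fp^+$ and $\tau=\chi^{-\mu}$ with $\lambda,\mu$ large, and put $c=\lambda+\mu$. Identify $\End(\fp^+)$ with $\fp^+\otimes\fp^-$, and define an endomorphism $\Psi$ of this space by $\Psi(u\otimes v)=D(u,v)$. By (\ref{eq_exp}), we have $\tilde\cF_I(\rho(B(\cdot,v))u)(x,0)=\sigma(B(x,v))u$. The terms linear in $v$ show that the linear function $(c-\Psi)A$ is sent to $(\lambda-\Psi)A$, for each $A\in\End(\fp^+)$. So for $f(w)=Aw$,
\[ (\tilde\cF_If)(x,0)=Ax-\mu\bigl((c-\Psi)^{-1}A\bigr)x. \]
Choose $0\ne u\in\fp_1^+(e)$ and $A=u\otimes\overline u$. Then $f$ vanishes on $\fp_2^+(e)\supset\overline{C(\frac12e,0)}$. However,
\[ \bigl((c-\Psi)^{-1}A\bigr)e=c^{-2}D(u,\overline u)e+O(c^{-3}), \]
and $(D(u,\overline u)e|\overline e)=(D(e,\overline e)u|\overline u)=(u|\overline u)\ne0$. So $(\tilde\cF_If)(\frac12e,0)\ne0$ for large $c$.
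\end{proof}

\begin{proof}[Proof for tube type with $r\ge2$]
We use the notation of Section \ref{sec_tube}. Fix an integer $N>\frac{2n}r$, and take $\sigma=\chi^{-\lambda}$ and $\tau=\chi^{-\mu}\otimes\cP_{(N,0,\dots,0)}$. Since $\Gamma_\tau^{-1}I=R_\tau$, the kernel in Theorem \ref{main3}\,(5) at $s=0$ is
\[ \rK=\Gamma_\sigma^{-1}\rK',\qquad\rK':=R_\tau R_\rho^{-1}. \]
We show that $\rK'$ has a pole of order at least $N$ for generic $(\lambda,\mu)$.

Put $p:=(\cdot|e_2)^N$ and $\ell(A):=(Ap)(e_1)$ for $A\in\End(V_\tau)$. Then $\ell(\tau(P(z))^{-1})=\det(z)^\mu\varphi(z)$ with $\varphi(z)=(P(z)e_1|e_2)^N$. The matrix $S(\mu):=\mu^{2N}\Gamma_r(\mu)R_\tau(e)$ is rational in $\mu$. It tends to $I$ as $\mu\to\infty$, because $(\mu)_\bm$ is monic of degree $|\bm|$. If $\varphi_\bm$ are the components of $\varphi$, then
\[ \ell(S(\mu))=\mu^{2N}\sum_{|\bm|=2N}\frac{\varphi_\bm(e)}{(\mu)_\bm}. \]
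Only the term $\bm_0=(2N,0,\dots,0)$ can have a pole at $\mu=1-2N$. On a primitive idempotent $z$ the other components vanish, so $\varphi_{\bm_0}(z)=\varphi(z)=(z|e_1)^N(z|e_2)^N$. This is non-negative and not always zero. Hence the average of $\varphi_{\bm_0}$ over the automorphisms of the Euclidean Jordan algebra is non-zero. This average is $\varphi_{\bm_0}(e)$ times the spherical polynomial, so $\varphi_{\bm_0}(e)\ne0$. Thus $\ell(S(\mu))\not\equiv0$. Letting $\lambda\to\infty$, we see that the rational function $\ell(S(\mu)S(\lambda+\mu)^{-1})$ is not identically zero.

We can therefore choose $\lambda,\mu>\frac{2n}r-1$ with $\lambda<N$, $\lambda\notin\frac12\BZ$ and $\ell(\rK'(e))\neq0$. These parameters belong to holomorphic discrete series. By equivariance, $\ell(\rK'(\xi_t))=t^{-N}\ell(\rK'(e))$, so $\alpha(\rK')\le\lambda-N<0$. Since $\lambda\notin\frac12\BZ$, the operator $\Gamma_\sigma^{-1}$ kills no component, and $\alpha(\rK)=\alpha(\rK')$. By the proof of Theorem \ref{main3}\,(1), $T_\rK$ is not integrable on $C(x,0)$, where $x=\frac12e$.

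Let $f(w)=\det(w)^M\det(x-w)^Mf_0(w)$ with $f_0$ a polynomial. If $M$ is large, then by (\ref{eq_Q}) the twisted integral (\ref{eq_N}) of $f$ at $(x,0)$ converges for $\Re s>-1$ and for every kernel in $\cE$. So Theorem \ref{main3}\,(5) gives
\[ (\tilde\cF_If)(x,0)=\int_{C(x,0)}T_\rK(x,0,w)f(w)\,d_{x,0}w. \]
By the Weierstrass approximation theorem, a finite measure representing the functional would coincide with $T_\rK\,d_{x,0}w$ on $C(x,0)$. This is impossible, since $T_\rK$ is not integrable.
\end{proof}

\end{document}
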